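\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ls}{\mathrm L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Null controllability of fractional diffusion\\ by singular data on small boundary sets}
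\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation for the restricted fractional Laplacian $(-\Delta)^s$ in a bounded domain of $\R^d$, $d\ge2$, controlled through its singular boundary datum. Null controllability was known only when the control acts on the whole region given by the multiplier method. We prove that, if $s>1/2$ and the boundary is connected and real-analytic, then bounded controls on any subset of the lateral boundary of positive measure suffice. The cost of controlling from a fixed patch in a short time $T$ lies between $\exp(cT^{-1/(2s-1)})$ and $\exp(CT^{-1/(2s-1)})$. Null controllability fails, even from the whole boundary, if $s\le1/2$ or if the time derivative is fractional. The main step is a holomorphic extension of the fractional normal derivatives of the eigenfunctions, with a growth bound that the dissipation can absorb. We obtain it by testing a complex deformation of each eigenfunction against sources that concentrate at the boundary.
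\end{abstract}

\section{Introduction}

The subject of this paper is the control of fractional diffusion through singular boundary data. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain with outer normal $\nu$, and let $\delta(x)=\dist(x,\partial\Omega)$. For $s\in(0,1)$ and $\alpha\in(0,1]$, consider
\begin{gather}
\tag{P}\label{eq:P}
\begin{dcases}
\partial_t^\alpha u+(-\Delta)^su=0, & x\in\Omega,\ t\in(0,T),\\
u(t,x)=0, & x\in\R^d\setminus\overline\Omega,\ t\in(0,T),\\
\lim_{x\to\zeta}\frac{u(t,x)}{u^\star(x)}=h(t,\zeta), & \zeta\in\partial\Omega,\ t\in(0,T),
\end{dcases}
\end{gather}
with initial datum $u_0$. Here $u^\star\asymp\delta^{s-1}$ is the canonical large $s$-harmonic function of \cite{Ab,AGV}. The symbol $\partial_t^\alpha$ stands for the usual derivative when $\alpha=1$, which is our main case, and for the Caputo or Riemann--Liouville derivative when $\alpha<1$.

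Chan, G\'omez-Castro and V\'azquez solved \eqref{eq:P} for $\alpha=1$ in \cite{CGV22} and for $\alpha<1$ in \cite{CGV23}. They produce the datum $h$ by concentrating interior sources at the boundary. In the dual formulation, this concentration turns into the fractional normal derivative
\[
D_sv(\zeta)=\lim_{\Omega\ni x\to\zeta}\frac{v(x)}{\delta(x)^s}.
\]
We apply this idea to a question that those papers do not address: \emph{can every $u_0$ be driven to $u(T)=0$ by a datum $h$ supported in an arbitrarily small part of the boundary?}

\bigskip

For the classical heat equation the answer is yes, by the theorems of Lebeau and Robbiano \cite{LR} and of Fursikov and Imanuvilov \cite{FI}. Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} extended this to measurable subsets of an analytic piece of the boundary. These results rest on local unique continuation estimates from Cauchy data, and no such tool is available for the trace $D_s$.

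The closest earlier work is by Biccari, Warma and Zuazua \cite{BWZ}. For $\alpha=1$ and $s>1/2$ they prove null controllability with $L^2$ controls acting on all of
\begin{equation}\label{eq:plus}
\partial\Omega^+=\overline{\{\zeta\in\partial\Omega:(\zeta-x_0)\cdot\nu(\zeta)>0\}},
\end{equation}
for some $x_0\in\R^d$. This set is never small: in a ball it always contains a hemisphere. They also state the expectation, based on the one-dimensional case, that the range $s>1/2$ is sharp.

\bigskip

We remove the geometric condition for connected analytic boundaries, and we confirm the expected threshold in every dimension $d\ge2$. Theorem~\ref{thm:control}, our main result, gives null controllability from measurable sets. It relies on Theorem~\ref{thm:trace}, a quantitative analyticity estimate for the traces $D_s\varphi_j$ of the eigenfunctions. Theorem~\ref{thm:negative} shows that neither the range of $(\alpha,s)$ nor the power of $T$ in the cost can be improved.

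\bigskip

Related problems have been studied with interior controls. The threshold $s=1/2$ appears in \cite{MZ,Mi06} for the spectral fractional Laplacian and in \cite{BH} for the restricted one on an interval. For obstructions caused by fractional time derivatives, see \cite{LZ}.

\section{Main results, plan of the paper, and relation to earlier work}
\label{sec:main}

We write $\|\cdot\|$ for the $L^2$ norm and extend functions on $\Omega$ by zero. Let $\Ls$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form
\[
\cE(v,w)=\frac{c_{d,s}}2\iint_{\R^{2d}}\frac{(v(x)-v(y))\overline{(w(x)-w(y))}}{|x-y|^{d+2s}}\diff x\diff y
=\int_{\R^d}|\xi|^{2s}\,\widehat v\,\overline{\widehat w}\diff\xi
\]
on $V=\{v\in H^s(\R^d):v=0\text{ a.e.\ outside }\Omega\}$. Let $\cS(t)=e^{-t\Ls}$, and let $(\varphi_j)$ be a real orthonormal basis of eigenfunctions with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. We set
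\[
k_j=1+\lambda_j^{1/(2s)},\qquad\text{and}\qquad p=\frac1{2s-1}\quad\text{if }s>\tfrac12 .
\]
For $\alpha=1$ put $\cS_1=\cP_1=\cS$. For $\alpha<1$ put, as in \cite{CGV23},
\begin{equation}\label{eq:subord}
\cS_\alpha(t)=\int_0^\infty\Phi_\alpha(\tau)\cS(\tau t^\alpha)\diff\tau,\qquad
\cP_\alpha(t)=\alpha t^{\alpha-1}\int_0^\infty\tau\Phi_\alpha(\tau)\cS(\tau t^\alpha)\diff\tau .
\end{equation}
The Mainardi function $\Phi_\alpha$ is a continuous probability density on $[0,\infty)$ with finite moments and $\Phi_\alpha(0)>0$.

\begin{definition}\label{def:sol}
Let $u_0\in L^2(\Omega)$ and $h\in L^\infty((0,T)\times\partial\Omega)$. If $\alpha=1$, we also allow $h\in L^1$. The solution of \eqref{eq:P} at time $t\in(0,T]$ is given by
\begin{equation}\label{eq:dual}
\langle u(t),\phi\rangle=\int_\Omega u_0\,\cS_\alpha(t)\phi\diff x+\int_0^t\!\int_{\partial\Omega}h(\tau,\zeta)\,D_s[\cP_\alpha(t-\tau)\phi](\zeta)\diff\zeta\diff\tau
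\end{equation}
for all $\phi\in C_c^\infty(\Omega)$. For the Riemann--Liouville derivative, $\cS_\alpha$ is replaced by $\cP_\alpha$ in the first term. We call $h$ a \emph{null control} for $u_0$ if $u(T)=0$.
\end{definition}

This is the representation formula for the weak-dual solutions of \cite{CGV22,CGV23}, tested against $\phi$. For $\alpha=1$ it is also the transposition identity used in \cite{BWZ}, up to a constant factor in $h$.

\begin{hypothesis}[Analyticity around the multiplier region]\label{hyp:A}
For some $x_0\in\R^d$, the set $\partial\Omega^+$ is contained in a relatively open set $\Sigma\subset\partial\Omega$ which is a real-analytic hypersurface with finitely many connected components $\Sigma_i$.
\end{hypothesis}

\begin{hypothesis}[The control set]\label{hyp:E}
The set $E\subset(0,T)\times\Sigma$ is measurable. Writing $E_t=\{\zeta:(t,\zeta)\in E\}$, the times $t$ such that $|E_t\cap\Sigma_i|>0$ for every $i$ form a set of positive measure.
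\end{hypothesis}

If $\partial\Omega$ is connected and real-analytic, we may take $\Sigma=\partial\Omega$. Then Hypothesis~\ref{hyp:E} just says that $|E|>0$.

\begin{theorem}\label{thm:control}
Let $\alpha=1$, $s\in(1/2,1)$ and $T>0$, and assume Hypotheses~\ref{hyp:A} and~\ref{hyp:E}.
\begin{enumerate}[\rm i)]
\item There is a constant $C_E$ such that
\begin{equation}\label{eq:obs}
\|\cS(T)v_0\|\le C_E\iint_E\big|D_s[\cS(T-t)v_0](\zeta)\big|\diff\zeta\diff t\qquad\text{for all }v_0\in L^2(\Omega).
\end{equation}
\item Every $u_0\in L^2(\Omega)$ has a null control $h$ that vanishes outside $E$ and satisfies $\|h\|_{L^\infty}\le C_E\|u_0\|$.
\item Let $E=(0,T)\times\omega$, where $|\omega\cap\Sigma_i|>0$ for every $i$, and let $T\le1$. Then one can take $C_E=\exp(CT^{-p})$, with $C$ independent of $T$.
\end{enumerate}
\end{theorem}

After some preliminaries in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:trace} the estimate on which this theorem depends.

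\begin{theorem}\label{thm:trace}
Let $s\in(1/2,1)$ and let $\partial\Omega$ be real-analytic near $\zeta_0$. Take orthonormal coordinates $x=(x',x_d)$ centred at $\zeta_0$ in which $\Omega$ is locally $\{x_d>g(x')\}$, with $g$ analytic. There are $r,C>0$, independent of $j$, such that
\[
z\longmapsto D_s\varphi_j(z,g(z))
\]
extends holomorphically to $\{z\in\C^{d-1}:|z|<r\}$ and is bounded there by $Ce^{Ck_j}$.
\end{theorem}

The bound has the same form as the classical one for Laplace eigenfunctions \cite{DF}. Its growth is absorbed by the dissipation $e^{-t\lambda_j}$ because $s>1/2$. Analytic regularity of a different kind, with weights and in polygons, was obtained in \cite{FMMS}.

To prove Theorem~\ref{thm:trace}, we slide $\Omega$ along its boundary and let the sliding parameter become complex. This is a version of the parameter trick of \cite{An,EPS} and of analytic dilation \cite{AC}. It gives an $L^2$ bound for the deformed eigenfunction, but no boundary trace. The concentration procedure of \cite{AGV,CGV22,CGV23} supplies the trace. We show that it keeps converging, at a geometric rate, in a fixed complex neighbourhood of the boundary.

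In Section~\ref{sec:obs} we deduce Theorem~\ref{thm:control}. The passage through the wave equation and the Pohozaev identity follows \cite{BWZ}, with a shorter observation time which is needed for part iii). The use of analyticity and of a telescoping series follows \cite{Mi10,PW,AEWZ,EMZ}.

Section~\ref{sec:negative} contains the converse statements. They do not require analyticity.

\begin{theorem}\label{thm:negative}
There is a compactly supported $U_0\in L^2(\Omega)$ with the following properties, the control being allowed to act on all of $(0,T)\times\partial\Omega$.
\begin{enumerate}[\rm i)]
\item If $\alpha=1$ and $s\le1/2$, then $U_0$ has no null control in $L^1$, for any $T>0$.
\item If $\alpha=1$ and $s>1/2$, there are $c,T_*>0$ such that every null control for $U_0$ in time $T\le T_*$ satisfies $\|h\|_{L^1}\ge\exp(cT^{-p})$.
\item If $\alpha<1$, then $U_0$ has no null control in $L^\infty$, for any $s$, any $T>0$, and either fractional derivative.
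\end{enumerate}
\end{theorem}

The proof adapts to \eqref{eq:dual} two ideas that Koenig used in one dimension: wave packets \cite{Ko20}, and holomorphic continuation for the half-heat equation \cite{Ko17}. Together, Theorems~\ref{thm:control} and~\ref{thm:negative} give a complete answer in the basic geometric setting.

\begin{corollary}
Let $\partial\Omega$ be connected and real-analytic, and let $E\subset(0,T)\times\partial\Omega$ be measurable. Every $u_0\in L^2(\Omega)$ has a bounded null control vanishing outside $E$ if and only if $\alpha=1$, $s>1/2$ and $|E|>0$.
\end{corollary}

\paragraph{On the hypotheses}
No convexity or non-trapping condition is imposed on $\Sigma$. Hypothesis~\ref{hyp:A} also covers a connected analytic outer boundary with a $C^{1,1}$ hole that is star-shaped about $x_0$, with control on a small part of the outer boundary only. Analyticity is essential to our proof. We make no claim about small control sets on boundaries that are merely smooth, or about the case where some $\Sigma_i$ carries no control.

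\section{The eigenfunctions and their traces}
\label{sec:prelim}

\subsection{Boundary estimates}

By \cite[Theorem 1.2]{RS1}, there is $\beta\in(0,1)$ such that
\begin{equation}\label{eq:RS}
\|\Ls^{-1}f/\delta^s\|_{C^\beta(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)} .
\end{equation}
The kernel of $\cS(t)$ is non-negative and is dominated by the kernel in the whole space, hence by $Ct^{-d/(2s)}$. Its values on the diagonal at $t=1/\lambda_j$ give $\|\varphi_j\|_{L^\infty}\le C\lambda_j^{d/(4s)}$ and $j\le C\lambda_j^{d/(2s)}$. Therefore
\begin{equation}\label{eq:eig}
\|\varphi_j/\delta^s\|_{C^\beta(\overline\Omega)}\le C\lambda_j^{1+d/(4s)}\le Ce^{k_j},\qquad \sum_je^{-k_j}<\infty .
\end{equation}
In particular, for $v_0\in L^2(\Omega)$ and complex $t$ with $\Real t>0$, the series
\begin{equation}\label{eq:Y}
Y(t,\zeta):=D_s[\cS(t)v_0](\zeta)=\sum_je^{-\lambda_jt}\langle v_0,\varphi_j\rangle D_s\varphi_j(\zeta)
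\end{equation}
converges uniformly on $\partial\Omega$. It is holomorphic in $t$ and depends continuously on $v_0$.

The function $\Ls^{-1}1$ is positive and continuous in $\Omega$, and
\begin{equation}\label{eq:torsion}
\cS(t)\Ls^{-1}1\le\Ls^{-1}1=\int_0^\infty\cS(\tau)1\diff\tau\le C\delta^s .
\end{equation}
Hence $|\cS(t)\phi|\le C_\phi\delta^s$ for $\phi\in C_c^\infty(\Omega)$ and all $t\ge0$. This shows that \eqref{eq:dual} is well defined and that $D_s$ commutes with the integrals in \eqref{eq:subord} applied to $\phi$.

\subsection{The Pohozaev identity}

Let $s>1/2$ and let $w$ be a real finite linear combination of eigenfunctions. By \cite[Theorem 1.4]{RS2}, $w$ is continuous in $\R^d$ and $|\nabla w|\le C_w\delta^{s-1}$ in $\Omega$. Thus $w\in H^1(\R^d)$. The same theorem verifies the hypotheses of \cite[Proposition 1.6]{RS2}, which states that
\begin{equation}\label{eq:poh}
\int_\Omega(x\cdot\nabla w)\,\Ls w\diff x=\frac{2s-d}2\,\cE(w,w)-\frac{\Gamma(1+s)^2}2\int_{\partial\Omega}(D_sw)^2\,\zeta\cdot\nu\diff\zeta .
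\end{equation}
Extension by zero maps $L^2(\Omega)$ into $L^2(\R^d)$ and $D(\Ls^{1/2})=V$ into $H^s(\R^d)$. Interpolating with parameter $(1-s)/s\in(0,1)$, we also have
\begin{equation}\label{eq:interp}
\|w\|_{H^{1-s}(\R^d)}\le C\|\Ls^{(1-s)/(2s)}w\| .
\end{equation}

\section{Holomorphic extension of the traces}
\label{sec:trace}

In this section $s>1/2$. We write $(\varphi,\lambda,k)$ for $(\varphi_j,\lambda_j,k_j)$. No constant will depend on $j$.

\subsection{Sliding the domain along its boundary}

Put $\rho(x)=x_d-g(x')$, so that $g(0)=\rho(0)=0$. Choose $R>0$ such that $\Omega\cap B_{4R}=\{x\in B_{4R}:\rho(x)>0\}$ and $g$ is holomorphic in the complex ball of radius $4R$. Take $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. For $z\in\C^{d-1}$ with $|z|<R$, define
\[
\Theta_z(x)=\big(x'+\chi(x)z,\ x_d+g(x'+\chi(x)z)-g(x')\big)\qquad\text{for }x\in B_{2R},
\]
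and $\Theta_z(x)=x$ elsewhere. The map $z\mapsto\Theta_z-\mathrm{id}$ is holomorphic with values in $C_b^2(\R^d;\C^d)$, and it vanishes at $z=0$.

For small real $z$, $\Theta_z$ is a diffeomorphism of $\R^d$. It maps $B_{2R}$ onto itself and preserves $\rho$ there. Hence $\Theta_z(\Omega)=\Omega$, and composition with $\Theta_z$ is an isomorphism of $V$.

\begin{lemma}\label{lem:deform}
There are $r_0,C>0$ such that the map $z\mapsto\psi_z:=\varphi\circ\Theta_z$, defined for real $|z|<r_0$, extends to a holomorphic $L^2(\R^d)$-valued map on the complex ball $|z|<r_0$, and $\|\psi_z\|\le5e^{Ck}$ there.
\end{lemma}

\begin{proof}
{\bf Step 1: The deformed equation.} Let $J_z=\det D\Theta_z$ and
\[
a_z(x,y)=J_z(x)J_z(y)\left(\frac{(\Theta_zx-\Theta_zy)\cdot(\Theta_zx-\Theta_zy)}{|x-y|^2}\right)^{-\frac{d+2s}2},
\]
where the dot product is bilinear. The quotient in brackets is $1+O(|z|)$, uniformly in $x\ne y$. So, for $r_0$ small and $|z|<r_0$, the functions $J_z$ and $a_z$ are holomorphic with values in $L^\infty$, and
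\[
|J_z-1|\le\tfrac14,\qquad |a_z-1|\le\tfrac14 .
\]
Let $\cE_z$ be the form obtained by inserting the factor $a_z$ in the double integral defining $\cE$. For real $z$, a change of variables gives
\begin{equation}\label{eq:deformed}
\cE_z(\psi_z,w)=\lambda\int J_z\psi_z\overline w\diff x\qquad\text{for all }w\in V.
\end{equation}

\medskip
\noindent{\bf Step 2: The low frequencies determine $\psi_z$.} Let $\Pi$ be the Fourier projection in $L^2(\R^d)$ onto $\{|\xi|\le8^{1/s}k\}$. Since $\lambda^{1/2}\le k^s$,
\[
\lambda^{1/2}\|(1-\Pi)v\|\le\tfrac18\,\cE(v,v)^{1/2}\qquad\text{for }v\in V.
\]
For complex $|z|<r_0$, define a bounded form on $V$ by
\[
b_z(v,w)=\cE_z(v,w)+\lambda\int J_zv\overline w\diff x-2\lambda\int J_z\,\big((1-\Pi)v\big)\,\overline w\diff x .
\]
For $w=v$, the last term has modulus at most $\frac5{16}\cE(v,v)^{1/2}\lambda^{1/2}\|v\|$. Therefore
\[
\Real b_z(v,v)\ge\big(\tfrac34-\tfrac5{32}\big)\big(\cE(v,v)+\lambda\|v\|^2\big)\ge\tfrac12\big(\cE(v,v)+\lambda\|v\|^2\big).
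\]
By the Lax--Milgram lemma, for each $f\in L^2(\R^d)$ there is a unique $\mathcal R_zf\in V$ such that
\[
b_z(\mathcal R_zf,w)=2\lambda\int J_zf\overline w\diff x\qquad\text{for all }w\in V.
\]
Taking $w=\mathcal R_zf$ gives $\|\mathcal R_zf\|\le5\|f\|$. The operator $\mathcal R_z$ is holomorphic in $z$, because it is obtained by inverting a holomorphic family of isomorphisms. For real $z$, equation \eqref{eq:deformed} says exactly that
\begin{equation}\label{eq:slave}
\psi_z=\mathcal R_z\Pi\psi_z .
\end{equation}

\medskip
\noindent{\bf Step 3: A differential equation for the low frequencies.} Since $\varphi\in H^1(\R^d)$, the map $z\mapsto\psi_z\in L^2$ is $C^1$ for real $z$, and
\[
\partial_{z_i}\psi_z=X_{z,i}\cdot\nabla\psi_z,\qquad X_{z,i}=(D\Theta_z)^{-1}\partial_{z_i}\Theta_z .
\]
After reducing $r_0$, the fields $X_{z,i}$ are holomorphic and bounded in $C_b^1$ on the complex ball. Define operators on $L^2(\R^d)$ by
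\[
\mathcal B_i(z)f=\Pi\big[\diver(X_{z,i}\mathcal R_zf)-(\diver X_{z,i})\mathcal R_zf\big].
\]
They are holomorphic in $z$. Since $\Pi\diver$ has norm at most $8^{1/s}k$, we have $\|\mathcal B_i(z)\|\le Ck$. By \eqref{eq:slave},
\begin{equation}\label{eq:ode}
\partial_{z_i}(\Pi\psi_z)=\mathcal B_i(z)\,\Pi\psi_z\qquad\text{for real }z.
\end{equation}

For complex $|z|<r_0$, let $y_z$ solve
\[
y_z'(\sigma)=\sum_iz_i\mathcal B_i(\sigma z)\,y_z(\sigma)\quad\text{for }\sigma\in[0,1],\qquad y_z(0)=\Pi\varphi .
\]
The $n$-th term of the Picard series is holomorphic in $z$ and has norm at most $(Ck)^n/n!$. Hence $y_z(1)$ is holomorphic and $\|y_z(1)\|\le e^{Ck}$. For real $z$, \eqref{eq:ode} and uniqueness give $y_z(1)=\Pi\psi_z$. By \eqref{eq:slave}, $\mathcal R_zy_z(1)$ is the required extension.
\end{proof}

\subsection{Concentration at the boundary. Proof of Theorem \ref{thm:trace}}

Let $\eps_n=2^{-n}\eps_0$, with $\eps_0$ small. Define
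\[
A_n=\{x:|x'|<\eps_n,\ \eps_n<\rho(x)<2\eps_n\}\subset B_R,\qquad f_n=\frac{\mathbf 1_{A_n}}{|A_n|\,\rho^s}.
\]
These sources are a version, localised at one boundary point, of those used in \cite{CGV23}. We test the deformed eigenfunction against them:
\[
G_n(z)=\int f_n\psi_z\diff x .
\]

\noindent{\bf Step 1: A bound for complex $z$.} We have $\|f_n\|\le C2^{Nn}$ with $N=s+d/2$. By Lemma~\ref{lem:deform}, $G_n$ is holomorphic for $|z|<r_0$ and
\begin{equation}\label{eq:big}
|G_n(z)|\le C2^{Nn}e^{Ck}.
\end{equation}

\noindent{\bf Step 2: Convergence for real $z$.} Since $\Theta_z$ preserves $\rho$, the number $G_n(z)$ is the mean over $A_n$ of $(\varphi/\rho^s)\circ\Theta_z$. The set $\Theta_z(A_n)$ lies within distance $C\eps_n$ of $\Theta_z(0)=(z,g(z))$.

Near the origin, $\delta/\rho$ is positive and smooth up to the boundary, where it equals $(1+|\nabla g|^2)^{-1/2}$. Thus, after reducing $r_0$ and $\eps_0$, estimate \eqref{eq:eig} gives
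\begin{equation}\label{eq:small}
|G_n(z)-G(z)|\le C2^{-\beta n}e^{k},\qquad G(z):=\big(1+|\nabla g(z)|^2\big)^{-s/2}D_s\varphi(z,g(z)).
\end{equation}

\noindent{\bf Step 3: Convergence for complex $z$.} Let $F_n=G_{n+1}-G_n$. Fix $z=a+ib$ with $a,b$ real, $b\ne0$ and $|z|<r\le r_0/2$. The function
\[
\tau\longmapsto F_n\Big(a+\tau\,\frac{r_0}2\,\frac b{|b|}\Big)
\]
is holomorphic in the unit disc. It is bounded by $C2^{Nn}e^{Ck}$ by \eqref{eq:big}, and by $C2^{-\beta n}e^{Ck}$ on the real diameter by \eqref{eq:small}. We apply Lemma~\ref{lem:two} at $\tau=2i|b|/r_0$ and obtain
\[
|F_n(z)|\le C\,2^{(N\vartheta-\beta(1-\vartheta))n}e^{Ck},\qquad\vartheta=\frac4\pi\arctan\frac{2r}{r_0}.
\]
Choose $r$ so small that $N\vartheta-\beta(1-\vartheta)\le-\beta/2$. This choice does not depend on $j$.

Then $G_0+\sum_nF_n$ converges uniformly on the complex ball $|z|<r$. Its sum is a holomorphic extension of $G$, bounded by $Ce^{Ck}$. Finally, $(1+\nabla g\cdot\nabla g)^{s/2}$ is holomorphic and bounded near $0$. Multiplying by this factor, and reducing $r$ if necessary, proves the theorem. \qed

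\section{Observability and control when \texorpdfstring{$s>1/2$}{s>1/2}}
\label{sec:obs}

Throughout this section $\alpha=1$, $s>1/2$, and Hypothesis~\ref{hyp:A} holds with $x_0=0$. It is enough to consider real $v_0\in L^2(\Omega)$. The function $Y$ is given by \eqref{eq:Y}.

\subsection{Observation from \texorpdfstring{$\partial\Omega^+$}{the multiplier region} at complex times}

\begin{lemma}\label{lem:wave}
For $T\in(0,1]$, let
\[
m=\sup\big\{|Y(t,\zeta)|:\ t\in\C,\ |t-T|\le T/4,\ \zeta\in\partial\Omega^+\big\}.
\]
There is $C=C(\Omega,s,x_0)$ such that
\[
\|\cS(T)v_0\|\le Ce^{C\mu}\,m+Ce^{-\mu/2}\|v_0\|\qquad\text{for all }\mu\ge T^{-p}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $v_0$ is a finite linear combination of eigenfunctions. Define $\kappa$ by $\mu=T\kappa^{2s}$. The condition $\mu\ge T^{-p}$ is equivalent to $\kappa\ge T^{-p}$, that is, to $T\kappa^{2s-1}\ge1$. Hence
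\begin{equation}\label{eq:kappa}
1\le\kappa\le\mu,\qquad \kappa^{2-2s}/T=\kappa^2/\mu\le\mu .
\end{equation}
Put $v=\cS(T)v_0$, $Q=\|\Ls^{1/2}v\|$ and $w(\sigma)=\cos(\sigma\sqrt\Ls)v$. Then $w''+\Ls w=0$ and $\|w'\|^2+\cE(w,w)=Q^2$.

\medskip
\noindent{\bf Step 1: The multiplier identity.} Let
\[
I(\sigma)=\int_\Omega w'\Big(x\cdot\nabla w+\frac{d-s}2\,w\Big)\diff x,
\]
so that $I(0)=0$. Using \eqref{eq:poh} and $\int w'\,x\cdot\nabla w'=-\frac d2\|w'\|^2$, we find
\[
I'(\sigma)=-\frac s2Q^2+\frac{\Gamma(1+s)^2}2\int_{\partial\Omega}(D_sw)^2\,\zeta\cdot\nu\diff\zeta .
\]
Hence, for every $\ell>0$,
\begin{equation}\label{eq:mult}
\frac s2\,\ell Q^2\le C\ell\,W^2+|I(\ell)|,\qquad W:=\sup_{[0,\ell]\times\partial\Omega^+}|D_sw| .
\end{equation}

\noindent{\bf Step 2: The cross term.} Since $w$ is supported in $\overline\Omega$, we have $\|x\cdot\nabla w\|_{H^{s-1}}\le C\|w\|_{H^s}\le CQ$. Together with \eqref{eq:interp}, this gives
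\[
|I(\ell)|\le CQ\,\|\Ls^{(1-s)/(2s)}w'(\ell)\|\le CQ\,\|\Ls^{1/(2s)}v\| .
\]
We split the spectrum at $\kappa^{2s}$. For $\lambda\le\kappa^{2s}$ we have $\lambda^{1/(2s)}\le\kappa^{1-s}\lambda^{1/2}$. For $\lambda=y\kappa^{2s}$ with $y>1$ we have $\lambda^{1/(2s)}e^{-T\lambda}\le\kappa ye^{-\mu y}\le\kappa e^{-\mu}$, because $\mu\ge1$. Thus
\[
|I(\ell)|\le C\kappa^{1-s}Q^2+C\kappa e^{-\mu}\|v_0\|\,Q .
\]
Take $\ell=C_1\kappa^{1-s}$, with $C_1$ so large that the first term is absorbed in \eqref{eq:mult}. By \eqref{eq:kappa},
\begin{equation}\label{eq:Q}
\lambda_1^{1/2}\|v\|\le Q\le CW+C\kappa^se^{-\mu}\|v_0\|\le CW+Ce^{-\mu/2}\|v_0\| .
\end{equation}

\noindent{\bf Step 3: From the heat equation to the wave equation.} Expanding the cosine gives
\[
D_sw(\sigma,\zeta)=\sum_{n\ge0}\frac{\sigma^{2n}}{(2n)!}\,\partial_t^nY(T,\zeta).
\]
Cauchy's estimate yields $|\partial_t^nY(T,\zeta)|\le n!\,(4/T)^nm$ on $\partial\Omega^+$. Since $(2n)!\ge(n!)^2$, we get $W\le e^{4\ell^2/T}m$. By \eqref{eq:kappa}, $\ell^2/T\le C_1^2\mu$. We conclude by inserting this in \eqref{eq:Q}.
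\end{proof}

\subsection{Propagation of smallness along the boundary}

\begin{lemma}\label{lem:prop}
Let $\cK\subset\Sigma$ be a compact set containing $\partial\Omega^+$, and let $\eta>0$. There are $C>0$ and $\theta\in(0,1)$ with the following property. Let $T\in(0,1]$ and let $D\subset(T/2,T)\times\cK$ be measurable, with
\begin{equation}\label{eq:D}
|D\cap(\R\times\Sigma_i)|\ge\eta T\qquad\text{for every }i.
\end{equation}
Then the quantity $m$ of Lemma~\ref{lem:wave} satisfies
\[
m\le Ce^{CT^{-p}}\,\|Y\|_{L^1(D)}^\theta\,\|v_0\|^{1-\theta}.
\]
\end{lemma}

\begin{proof}
We use a chart of Theorem~\ref{thm:trace} centred at any point of $\Sigma$. For every $C>0$ there is $C'$ such that
\[
(C+1)k_j-\tau\lambda_j\le C'(1+\tau^{-p})\qquad\text{for all }j\text{ and all }\tau>0 .
\]
By Theorem~\ref{thm:trace} and \eqref{eq:eig}, the series \eqref{eq:Y} therefore converges also for complex values of the chart variable $z$. The function $f(t,\zeta)=Y(Tt,\zeta)$ is thus holomorphic in $\{\Real t>1/8\}\times\{|z|<r\}$, and it is bounded there by
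\[
M=Ce^{CT^{-p}}\|v_0\| .
\]
The constants $r$ and $C$ depend on the chart, but not on $T$ or $v_0$. By Cauchy's estimates, each point of $(1/4,2)\times\Sigma$ is the centre of a coordinate ball in the variables $(t,z)\in\R^d$ to which Lemma~\ref{lem:AEWZ} applies. Its radius and the parameter $\varrho$ do not depend on $T$ or $v_0$.

Fix $i$. Since $(1/4,2)\times\Sigma_i$ is connected, we can cover the compact set $[1/2,3/2]\times(\cK\cap\Sigma_i)$ by a fixed finite family of such balls with connected union. We take the largest of their constants in $M$.

By \eqref{eq:D}, the set $\{(t,\zeta):(Tt,\zeta)\in D\}$ meets one of these balls in a set of measure at least $c\eta$. We apply Lemma~\ref{lem:AEWZ} in that ball, to a subset of measure exactly $c\eta$. We then apply it successively along a chain of overlapping balls, using each overlap as the new observation set. Since $|f|\le M$, the exponent may always be decreased. Doing this for each $i$, we obtain $\theta'\in(0,1)$ such that
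\[
\sup_{[1/2,3/2]\times\cK}|f|\le C\big(T^{-1}\|Y\|_{L^1(D)}\big)^{\theta'}M^{1-\theta'} .
\]
For each $\zeta\in\cK$, Lemma~\ref{lem:two} in the disc $|t-1|<1/2$ extends this bound to the complex disc $|t-1|\le1/4$, with a smaller exponent. Finally, the power of $T^{-1}$ is absorbed by $Ce^{T^{-p}}$.
\end{proof}

\subsection{Null controllability. Proof of Theorem \ref{thm:control}}

\noindent{\bf Step 1: An estimate on one time interval.} Let $\cK$, $\eta$, $T$ and $D$ be as in Lemma~\ref{lem:prop}. We insert that lemma in Lemma~\ref{lem:wave} and use Young's inequality. For $\mu\ge T^{-p}$ this gives
\[
\|\cS(T)v_0\|\le Ce^{C\mu}\|Y\|_{L^1(D)}+Ce^{-\mu/2}\|v_0\| .
\]
Replacing $\mu$ by $4\mu$, we find $C_0\ge1$, depending only on $\Omega,s,x_0,\cK,\eta$, such that
\begin{equation}\label{eq:step}
\|\cS(T)v_0\|\le e^{C_0\mu}\|Y\|_{L^1(D)}+e^{-\mu}\|v_0\|\qquad\text{for all }\mu\ge C_0T^{-p}.
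\end{equation}

\noindent{\bf Step 2: Choice of the intervals.} Now let $T$ and $E$ be as in the theorem, and put $E'=\{(T-t,\zeta):(t,\zeta)\in E\}$. Exhausting $\Sigma$ by compact sets and using Hypothesis~\ref{hyp:E}, we find a compact set $\cK$ with $\partial\Omega^+\subset\cK\subset\Sigma$ and $\eta>0$ such that
\[
F=\{t\in(0,T):\ |E'_t\cap\cK\cap\Sigma_i|\ge4\eta\ \text{ for every }i\}
\]
has positive measure. Let $C_0$ be the constant in \eqref{eq:step} for this $\cK$ and $\eta$. Define $q\in(0,1)$ by $q^{-p}=1+1/C_0$.

Let $t_\infty\in(0,T)$ be a density point of $F$, and set
\[
T_n=q^nT_0,\qquad t_n=t_\infty+\frac{T_n}{1-q},\qquad\text{so that }t_n-t_{n+1}=T_n .
\]
If $T_0\le1$ is small enough, then $t_0\le T$ and $|(t_\infty,t_n)\setminus F|\le T_n/4$ for every $n\ge0$. Hence $|F\cap(t_n-T_n/2,t_n)|\ge T_n/4$. It follows that the set
\[
D_n=E'\cap\big((t_n-T_n/2,t_n)\times\cK\big),
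\]
translated in time by $-t_{n+1}$, satisfies \eqref{eq:D} with $T_n$ in place of $T$.

\medskip
\noindent{\bf Step 3: The telescoping series.} Put $\mu_n=C_0T_n^{-p}$. By the choice of $q$, we have $C_0\mu_{n+1}=(C_0+1)\mu_n$. We apply \eqref{eq:step} to the initial datum $\cS(t_{n+1})v_0$, with time $T_n$ and $\mu=\mu_n$. After multiplying by $e^{-C_0\mu_n}$, we get
\[
e^{-C_0\mu_n}\|\cS(t_n)v_0\|-e^{-C_0\mu_{n+1}}\|\cS(t_{n+1})v_0\|\le\|Y\|_{L^1(D_n)} .
\]
The sets $D_n$ are disjoint, $\mu_n\to\infty$, and $\|\cS(t_n)v_0\|\le\|v_0\|$. Summing over $n$ gives
\[
\|\cS(T)v_0\|\le\|\cS(t_0)v_0\|\le\exp\big(C_0^2T_0^{-p}\big)\,\|Y\|_{L^1(E')} .
\]
This proves i).

In the situation of iii), we can choose $\cK$ and $\eta$ independently of $T$, with $F=(0,T)$. We may then take $t_\infty=0$ and $T_0=(1-q)T$, which gives the stated constant.

\medskip
\noindent{\bf Step 4: Duality.} Let $u_0\in L^2(\Omega)$. By \eqref{eq:obs}, the rule
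\[
D_s[\cS(T-\cdot)\phi]\big|_E\longmapsto-\int_\Omega u_0\,\cS(T)\phi\diff x,\qquad\phi\in C_c^\infty(\Omega),
\]
defines a linear functional of norm at most $C_E\|u_0\|$ on a subspace of $L^1(E)$. By the Hahn--Banach theorem, it is represented by some $h\in L^\infty(E)$ with the same bound. Extend $h$ by zero. Then \eqref{eq:dual} gives $u(T)=0$, which proves ii). \qed

\section{Obstructions to null controllability}
\label{sec:negative}

Translate $\Omega$ so that $\overline B_{2r}\subset\Omega$ for some $r>0$. Let $\eta_1\in C_c^\infty(B_{r/2})$ be radial, non-negative and not identically zero, and set
\[
U_0(x)=|x|^{-d/4}(\eta_1*\eta_1)(x).
\]
Then $U_0\in L^2$ is non-negative and supported in $B_r$, and $U_0(x)\to\infty$ as $x\to0$. Its Fourier transform is a positive multiple of $|\xi|^{-3d/4}*\widehat\eta_1^{\,2}$. Therefore
\begin{equation}\label{eq:Uhat}
\widehat U_0(\xi)\ge c(1+|\xi|)^{-3d/4}.
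\end{equation}

\subsection{Test functions from the whole space}

We call $\Psi$ a \emph{free solution} if $\widehat\Psi(t,\xi)=e^{-t|\xi|^{2s}}a(\xi)$, where $(1+|\xi|)^na\in L^1$ for all $n$. For $T\in(0,\infty]$ we write
\[
\mathrm j\Psi=(\Psi,\partial_t\Psi,\nabla\Psi,\nabla^2\Psi),\qquad[\Psi]_T=\sup_{0\le t<T,\ |x|\ge r}|\mathrm j\Psi(t,x)| .
\]
Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $B_{2r}$.

\begin{lemma}\label{lem:free}
Let $\Psi$ be a free solution and $\phi=\chi\Psi(0)$. For $0<t\le T$, $t<\infty$,
\[
\Big|\int_\Omega U_0\,\cS(t)\phi\diff x-\int_{\R^d}U_0\Psi(t)\diff x\Big|+\big\|D_s[\cS(t)\phi]\big\|_{L^\infty(\partial\Omega)}\le C[\Psi]_T ,
\]
with $C$ independent of $\Psi$ and $T$.
\end{lemma}

\begin{proof}
In $\Omega$ we have $(\partial_t+\Ls)(\chi\Psi)=-f$, where
\[
f=(1-\chi)\partial_t\Psi+(-\Delta)^s\big[(1-\chi)\Psi\big].
\]
The operator $(-\Delta)^s$ is bounded from $C_b^2$ to $L^\infty$, so $|f|\le C[\Psi]_T$. Duhamel's formula and \eqref{eq:torsion} give
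\[
|\cS(t)\phi-\chi\Psi(t)|=\Big|\int_0^t\cS(t-\tau)f(\tau)\diff\tau\Big|\le C[\Psi]_T\,\delta^s .
\]
The claim follows, since $\chi$ vanishes near $\partial\Omega$ and equals $1$ on the support of $U_0$.
\end{proof}

\begin{lemma}\label{lem:packet}
There are $c,C>0$ such that, for every large $k$, some free solution $\Psi_k$ satisfies
\[
[\Psi_k]_\infty\le Ce^{-ck},\qquad\int_{\R^d}U_0\Psi_k(t)\diff x\ge c\,e^{-t(2k)^{2s}}\quad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor\eps k\rfloor$, with $\eps>0$ to be chosen. Let $a$ be the convolution of the indicator of $B_{3k/8}(ke_1)$ with $n$ copies of a standard mollifier of radius $k/(8n)$. Then $0\le a\le1$, $a=1$ on $B_{k/4}(ke_1)$, and $a$ vanishes outside $B_{k/2}(ke_1)$. Moreover,
\[
|\partial_i^la|\le(Cn/k)^l\qquad\text{for }l\le n .
\]
Let $\Psi_k$ be the corresponding free solution. The lower bound follows from Plancherel's formula and \eqref{eq:Uhat}.

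Up to constant factors, each component of $\mathrm j\Psi_k$ has Fourier transform $ab$, where $b$ is $e^{-t|\xi|^{2s}}$ times one of $1$, $|\xi|^{2s}$, $\xi_i$, $\xi_i\xi_l$. At complex points within distance $k/8$ of the support of $a$, we have $\Real(\xi\cdot\xi)>0$, and hence $\Real(\xi\cdot\xi)^s>0$. So $b$ is holomorphic there and $|b|\le Ck^2$, uniformly in $t\ge0$. Cauchy's estimate and the Leibniz rule give
\[
|\partial_i^n(ab)|\le Ck^2(Cn/k)^n .
\]
If $|x|\ge r$, choose $i$ with $|x_i|\ge r/\sqrt d$ and integrate by parts $n$ times in $\xi_i$. This yields $[\Psi_k]_\infty\le Ck^{d+2}(C_2n/k)^n$, with $C_2$ independent of $\eps$. It remains to take $\eps=1/(eC_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:negative}}

Suppose that $h$ is a null control for $U_0$. If $\alpha=1$, then \eqref{eq:dual} and Lemma~\ref{lem:free} show that every free solution satisfies
\begin{equation}\label{eq:necessary}
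\Big|\int U_0\Psi(T)\diff x\Big|\le C(1+\|h\|_{L^1})\,[\Psi]_T ,
\end{equation}
with $C$ independent of $T$.

\medskip
\noindent{\bf Case 1: $\alpha=1$ and $s\ne1/2$.} Taking $\Psi=\Psi_k$ in \eqref{eq:necessary}, we obtain
\[
\exp\big(ck-T(2k)^{2s}\big)\le C(1+\|h\|_{L^1})\qquad\text{for all large }k.
\]
If $s<1/2$, this fails as $k\to\infty$. If $s>1/2$, choose $k$ such that $T(2k)^{2s}=ck/2$. Then $k$ is a constant multiple of $T^{-p}$, so it is large when $T$ is small. This gives ii).

\medskip
\noindent{\bf Case 2: $\alpha=1$ and $s=1/2$.} Let $X$ be the space of bounded continuous vector-valued functions on $[0,T]\times\{|x|\ge r\}$. By \eqref{eq:necessary} and the Hahn--Banach theorem, there is $\Lambda\in X^*$ such that $\Lambda(\mathrm j\Psi)=\int U_0\Psi(T)\diff x$ for every free solution.

Let $P(t,x)=c_d\,t\,(t^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. For $y>0$, the function $P_y(t,x)=P(t+y,x)$ is a free solution. Hence
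\begin{equation}\label{eq:poisson}
\Lambda(\mathrm jP_y)=\int U_0(x)P(T+y,x)\diff x\qquad\text{for }y>0 .
\end{equation}
If $|x|\ge r$ and $|\Imag t|<r/2$, then $\Real(t^2+|x|^2)\ge(\Real t)^2+\frac34|x|^2$. So $y\mapsto\mathrm jP_y$ is a bounded holomorphic map from the strip $|\Imag y|<r/2$ into $X$.

The left-hand side of \eqref{eq:poisson} is therefore real-analytic on all of $\R$. The right-hand side is real-analytic for $y>-T$, so the identity persists for $y>-T$. But the right-hand side tends to $+\infty$ as $y\downarrow-T$, because $U_0\ge0$ blows up at the origin. This contradiction completes the proof of i).

\medskip
\noindent{\bf Case 3: $\alpha<1$.} Take $\phi=\chi\Psi_k(0)$ in \eqref{eq:dual}. By \eqref{eq:subord} and Lemmas~\ref{lem:free} and~\ref{lem:packet},
\[
|D_s[\cP_\alpha(t)\phi]|\le Ct^{\alpha-1}e^{-ck}.
\]
Thus the boundary term in \eqref{eq:dual} is $O(e^{-ck})$. By the same lemmas, the initial term is, up to an error $O(e^{-ck})$, real and at least
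\[
c\int_0^\infty\tau^l\,\Phi_\alpha(\tau)\,e^{-\tau T^\alpha(2k)^{2s}}\diff\tau\ge c'k^{-2s(l+1)} .
\]
Here $l=0$ for the Caputo derivative and $l=1$ for the Riemann--Liouville derivative, and we used $\Phi_\alpha(0)>0$. For large $k$ the two terms cannot cancel, which proves iii). \qed

\appendix
\section{Two estimates for analytic functions}

The first estimate is the classical two-constants theorem. In the upper half-disc, the harmonic measure of the semicircle is $\frac2\pi\arg\frac{1+\tau}{1-\tau}\le\frac4\pi\arctan|\tau|$.

\begin{lemma}\label{lem:two}
Let $F$ be holomorphic in the unit disc, with $|F|\le M_1$. Assume that $|F|\le M_0\le M_1$ on $(-1,1)$. Then, for $|\tau|\le\tau_0<1$,
\[
|F(\tau)|\le M_0^{1-\vartheta}M_1^{\vartheta},\qquad\vartheta=\tfrac4\pi\arctan\tau_0 .
\]
\end{lemma}

The second estimate is due to Vessella \cite{Ve}. We quote it from \cite[Theorem 4]{AEWZ}.

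\begin{lemma}\label{lem:AEWZ}
Let $f$ be real-analytic in $B_{2R}\subset\R^d$, with
\[
|\partial^\gamma f|\le M\,|\gamma|!\,(\varrho R)^{-|\gamma|}\quad\text{in }B_{2R}\quad\text{for every multi-index }\gamma,
\]
where $0<\varrho\le1$. Let $A\subset B_R$ have positive measure. There are $C>0$ and $\theta\in(0,1)$, depending only on $d$, $\varrho$ and $|A|/|B_R|$, such that
\[
\|f\|_{L^\infty(B_R)}\le C\Big(\frac1{|A|}\int_A|f|\Big)^\theta M^{1-\theta}.
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Ab} N. Abatangelo. Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian. \emph{Discrete Contin. Dyn. Syst.} 35 (2015).

\bibitem{AGV} N. Abatangelo, D. G\'omez-Castro, and J. L. V\'azquez. Singular boundary behaviour and large solutions for fractional elliptic equations. \emph{J. Lond. Math. Soc.} 107 (2023).

\bibitem{AC} J. Aguilar and J. M. Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Comm. Math. Phys.} 22 (1971).

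\bibitem{An} S. B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang, and C. Zhang. Observability inequalities and measurable sets. \emph{J. Eur. Math. Soc.} 16 (2014). arXiv:1202.4876.

\bibitem{BH} U. Biccari and V. Hern\'andez-Santamar\'ia. Controllability of a one-dimensional fractional heat equation: theoretical and numerical aspects. \emph{IMA J. Math. Control Inform.} 36 (2019).

\bibitem{BWZ} U. Biccari, M. Warma, and E. Zuazua. Boundary observation and control for fractional heat and wave equations. arXiv:2504.17413.

\bibitem{CGV22} H. Chan, D. G\'omez-Castro, and J. L. V\'azquez. Singular solutions for fractional parabolic boundary value problems. \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} 116 (2022).

\bibitem{CGV23} H. Chan, D. G\'omez-Castro, and J. L. V\'azquez. Singular solutions for space-time fractional equations in a bounded domain. arXiv preprint (2023).

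\bibitem{DF} H. Donnelly and C. Fefferman. Nodal sets of eigenfunctions on Riemannian manifolds. \emph{Invent. Math.} 93 (1988).

\bibitem{EMZ} L. Escauriaza, S. Montaner, and C. Zhang. Observation from measurable sets for parabolic analytic evolutions and applications. \emph{J. Math. Pures Appl.} 104 (2015).

\bibitem{EPS} J. Escher, J. Pr\"uss, and G. Simonett. A new approach to the regularity of solutions for parabolic equations. In \emph{Evolution Equations}, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003.

\bibitem{FMMS} M. Faustmann, C. Marcati, J. M. Melenk, and C. Schwab. Weighted analytic regularity for the integral fractional Laplacian in polygons. \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov. \emph{Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Ko17} A. Koenig. Non-null-controllability of the Grushin operator in 2D. \emph{C. R. Math. Acad. Sci. Paris} 355 (2017).

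\bibitem{Ko20} A. Koenig. Lack of null-controllability for the fractional heat equation and related equations. \emph{SIAM J. Control Optim.} 58 (2020).

\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} 20 (1995).

\bibitem{LZ} Q. L\"u and E. Zuazua. On the lack of controllability of fractional in time ODE and PDE. \emph{Math. Control Signals Systems} 28 (2016).

\bibitem{MZ} S. Micu and E. Zuazua. On the controllability of a fractional order parabolic equation. \emph{SIAM J. Control Optim.} 44 (2006).

\bibitem{Mi06} L. Miller. On the controllability of anomalous diffusions generated by the fractional Laplacian. \emph{Math. Control Signals Systems} 18 (2006).

\bibitem{Mi10} L. Miller. A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups. \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010).

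\bibitem{PW} K. D. Phung and G. Wang. An observability estimate for parabolic equations from a measurable set in time and its applications. \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{RS1} X. Ros-Oton and J. Serra. The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{RS2} X. Ros-Oton and J. Serra. The Pohozaev identity for the fractional Laplacian. \emph{Arch. Ration. Mech. Anal.} 213 (2014). arXiv:1207.5986.

\bibitem{Ve} S. Vessella. A continuous dependence result in the analytic continuation problem. \emph{Forum Math.} 11 (1999).

\end{thebibliography}

\end{document}
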